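\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[Extrapolation and integro-differential problems]{On extrapolation of estimates between accretive operators and the Cauchy problem for integro-differential equations with variable kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35R09, 47H06, 42B37, 35B65, 60J76}
\keywords{non-local parabolic equations, maximal regularity, accretive operators, extrapolation, spaces of generalized smoothness}

\begin{abstract}
An estimate $|Bu|_{L_r}\leq K|Au|_{L_r}$ between two operators whose resolvents contract $L_1$ and $L_r$ is shown to persist in $L_p$ for every $1<p<r$, up to a factor depending only on $p$ and $r$. The operators may be nonlocal, nonlinear and noncommuting, and the measure space is arbitrary. As a consequence, the parabolic Cauchy problem is solved in the scale of $L_p$-spaces defined by an arbitrary L\'{e}vy measure, for kernels that are measurable in time and vary regularly in space. For $p\leq 2$ the estimates cover nonlinear equations. For symmetric kernels that are merely measurable in space, the part of the scale determined by the size of the energy form is found exactly.
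\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Denote by $\mathfrak{A}$ the family of symmetric L\'{e}vy measures on $\R_0^d=\R^d\setminus\{0\}$, that is, of symmetric measures $\mu\geq0$ that integrate $|y|^2\wedge1$. Nothing is assumed about their order, their support or their behavior under dilations. Each $\mu\in\mathfrak{A}$ defines an operator $L^\mu$ with symbol
\begin{equation*}
\psi^\mu(\xi)=\int[\cos(2\pi\xi\cdot y)-1]\,\mu(dy),
\end{equation*}
and a scale of spaces of generalized smoothness $H_p^{\mu;s}=(I-L^\mu)^{-s}L_p(\R^d)$.

We study in this scale the Cauchy problem
\begin{equation}\label{cp}
\partial_tu=L_tu+f\ \text{ in }E=[0,T]\times\R^d,\qquad u(0)=g.
\end{equation}
The operator $L_t$ is measurable in $t$. It may depend on $x$ and it may be nonlinear. Two model cases are
\begin{align}
L_tu(x)&=\frac12\int[u(x+y)+u(x-y)-2u(x)]\,a(t,x,y)\,\pi_t(dy),\label{m1}\\
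L_tu(x)&=\mathrm{p.v.}\int\phi'\big(u(x+y)-u(x)\big)\,\pi_t(dy),\label{m2}
\end{align}
where $\phi$ is even, and $a$ and $\phi''$ lie between two positive constants. The measures $\pi_t\in\mathfrak{A}$ are tied to $\mu$ only by
\begin{equation}\label{sym}
c|\psi^\mu(\xi)|\leq|\psi^{\pi_t}(\xi)|\leq c^{-1}|\psi^\mu(\xi)|,\qquad\xi\in\R^d,
\end{equation}
so they may be singular with respect to $\mu$ and to each other. The estimate we are after is
\begin{equation}\label{est}
|\partial_tu|_{H_p^{\mu;s}(E)}+|u|_{H_p^{\mu;s+1}(E)}\leq C\Big[|f|_{H_p^{\mu;s}(E)}+|g|_{B_{pp}^{\mu;s+1-1/p}}\Big].
\end{equation}

For $p=2$ this is an energy estimate, and the difficulty is to change the exponent. Mikulevi\v{c}ius and Phonsom \cite{MP0,MP} did so for linear operators independent of $(t,x)$. They verified H\"{o}rmander's condition by means of density estimates, and their scalability assumptions serve that purpose. Our main result is that the exponent can be lowered without any structure of this kind. If the resolvents of $A$ and $B$ contract the norms of $L_1$ and $L_r$ over some measure space, then
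\begin{equation}\label{ext}
|Bv|_{L_r}\leq K|Av|_{L_r}\ \ \forall v\quad\Longrightarrow\quad|Bv|_{L_p}\leq C(p,r)K|Av|_{L_p}\ \ \forall v,\quad 1<p<r.
\end{equation}
Neither linearity, positivity, commutativity nor any relation between the kernels of $A$ and $B$ is needed (Theorem \ref{t1}).

Taking $A=\partial_t-L_t$, we obtain (\ref{est}) with $s=0$, $1<p\leq2$, for linear and nonlinear equations. For linear equations that are smooth in $x$ we obtain it for all $s\in\R$ and $1<p<\infty$ (Theorem \ref{t2}). The constants do not depend on $d$ or $\mu$. Taking fractional powers for $A$ and $B$, we obtain an $L_p$ version of the Heinz inequality. It shows that a symmetric operator $L$ with a merely measurable kernel, whose energy form is comparable to that of $L^\mu$, satisfies
\begin{equation*}
|(I-L)^{1/2}v|_{L_p}\asymp|v|_{H_p^{\mu;1/2}},\qquad1<p\leq2.
\end{equation*}
We find all the powers and exponents for which such an equivalence holds (Theorem \ref{t3}).

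Earlier $L_p$ theories for (\ref{cp}) rest on a scaling structure or on a comparison of measures. In \cite{xz} the L\'{e}vy measure is compared with stable ones. In \cite{DR}, Dong and Ryu treated singular, time-measurable measures of a fixed order $\sigma$ that do not depend on $x$. Kernels $a(x,y)|y|^{-d-\sigma}$ were considered in \cite{DJK,Ry} under square-Dini and Dini conditions, and kernels built from Bernstein functions in \cite{CKP}. Within their classes these three papers allow weights, which we do not, and \cite{DJK,Ry} ask for less regularity in $x$ than we do. For arbitrary $\mu$, the martingale method of \cite{BB} bounds $L^\pi$ by $L^\mu$ when $\pi\leq C\mu$ as measures. For second order operators in divergence form, $L_p$ estimates of the square root were derived from heat kernel bounds in \cite{AT}.

Our proof starts from the decomposition of a function by an obstacle problem, which goes back to Br\'{e}zis and Strauss \cite{BS}. Ouyang, Spector and Stockdale \cite{OSS} used such a decomposition to prove a dimension-free weak type $(1,1)$ bound for the Riesz transform; see \cite{CJLL,Ou} for manifolds and form generators. The closest work to ours is that of Ba\~{n}uelos, Hormozi and Volberg \cite{BHV}. In the present notation, they deduce the weak type $(1,1)$ of $BA^{-1}$ from an $L_2$ bound when $B$ is local, or is dominated pointwise by $A$ off the support of a function, up to a controlled exceptional set. This covers $B(A+B)^{-1}$ for commuting symmetric sub-Markovian generators, and the multipliers of \cite{BB}.

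In (\ref{ext}) there is no such domination, and the weak type $(1,1)$ estimate is false (Lemma \ref{l5}). We instead pose the obstacle problem for $A+zB$, with a small $z>0$. This controls $B$ off the exceptional set at the price of a factor $z^{-1}$. The added term enters the $p$-th power of the norm with a factor $z^p$, so it can be absorbed when $p>1$.

Section 2 contains the statements and examples. In Section 3 we prove (\ref{ext}) and derive the equivalence of norms. The Cauchy problem is solved in Section 4. The counterexamples are collected in the Appendix.

\section{Notation, function spaces and main results}

\subsection{Notation}

Functions are real-valued, and linear operators are complexified when we interpolate. We write $p'=p/(p-1)$ and $a_+=a\vee0$. For $h\in\R^d$ we put
\begin{equation*}
\tau_hv=v(\cdot+h),\qquad\Delta_hv=\tau_hv-v.
\end{equation*}
The Fourier transform is $\hat v(\xi)=\int e^{-i2\pi\xi\cdot x}v(x)dx$, and $\mathcal{S}$ is the Schwartz space. By $(X,m)$ we mean a $\sigma$-finite measure space. The $L_p$-norm of a function outside $L_p$ is $+\infty$.

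\subsection{Function spaces}

We use the following classical bounds (see \cite{St,Co}). If $\Lambda$ is injective and $-\Lambda$ generates a symmetric sub-Markovian semigroup on $L_2(X)$, then
\begin{equation}\label{bip}
\|\Lambda^{iy}\|_{L_p\to L_p}\leq C_pe^{\pi|y|},\qquad\|t\Lambda e^{-t\Lambda}\|_{L_p\to L_p}\leq C_p
\end{equation}
for $y\in\R$, $t>0$ and $1<p<\infty$. The constant depends only on $p$.

Fix $\mu\in\mathfrak{A}$, and let $J=I-L^\mu$ and $j=1-\psi^\mu$. For $1<p<\infty$ and $s\in\R$, let $H_p^s=H_p^{\mu;s}$ be the completion of $\mathcal{S}$ under the norm $|J^sv|_{L_p}$ (see \cite{fjs}). It is a space of tempered distributions, and its dual is $H_{p'}^{-s}$. For $s\geq0$ it equals $J^{-s}L_p$. Mollifying and then cutting off shows that $\mathcal{S}$ is dense in the intersection of any two of these spaces. By (\ref{bip}),
\begin{equation}\label{ci}
[H_{p_0}^{s_0},H_{p_1}^{s_1}]_\theta=H_p^s,\qquad\Big(\frac1p,s\Big)=(1-\theta)\Big(\frac1{p_0},s_0\Big)+\theta\Big(\frac1{p_1},s_1\Big),
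\end{equation}
with constants independent of $d$ and $\mu$. Plancherel's theorem gives, for $v\in H_2^s$,
\begin{equation}\label{dif}
|v|_{H_2^{s+1/2}}^2=|v|_{H_2^s}^2+\frac12\int|\Delta_hv|_{H_2^s}^2\,\mu(dh).
\end{equation}
The energy space is $V=H_2^{1/2}$. Its dual is $V'=H_2^{-1/2}$, and $\langle\cdot,\cdot\rangle$ denotes the pairing.

On $E$ we use $H_p^s(E)=L_p(0,T;H_p^s)$ and
\begin{equation*}
W_p^s(E)=\{u\in H_p^{s+1}(E):\partial_tu\in H_p^s(E)\},
\end{equation*}
normed by the left side of (\ref{est}). The initial values of functions in $W_p^s(E)$ form the real interpolation space
\begin{equation*}
B_{pp}^{s+1-1/p}=B_{pp}^{\mu;s+1-1/p}=(H_p^s,H_p^{s+1})_{1-1/p,p},
\end{equation*}
and, by (\ref{bip}),
\begin{equation}\label{tr}
|e^{-tJ}g|_{W_p^s(E)}\leq C_p|g|_{B_{pp}^{s+1-1/p}}
\end{equation}
(see Sections 1.8.2 and 1.14.5 of \cite{Tr}). Note that $B_{22}^{1/2}=V$. For scalable $\mu$ these are the Besov spaces of \cite{MP}, in view of Propositions 1 and 2 there.

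\subsection{Main results}

\begin{definition}
Let $1<r<\infty$. A map $P:L_r(X)\to L_r(X)$ is called nonexpansive if
\begin{equation*}
|Pu-Pv|_{L_q}\leq|u-v|_{L_q}\quad\text{for all }u,v\in L_r(X)\text{ and for both }q=1,\ q=r.
\end{equation*}
The class $\mathfrak{M}_r(X)$ consists of the maps $A:D(A)\subseteq L_r(X)\to L_r(X)$, not necessarily linear, such that $A0=0$ and, for each $\varepsilon>0$, $I+\varepsilon A$ is a bijection of $D(A)$ onto $L_r(X)$ with a nonexpansive inverse.
\end{definition}

For instance, $A\in\mathfrak{M}_r(X)$ if $-A$ generates a strongly continuous semigroup of linear contractions of $L_r(X)$ that also contract the $L_1$-norm. The central statement of the paper is this one.

\begin{theorem}\label{t1}
Let $1<p<r<\infty$ and $A,B\in\mathfrak{M}_r(X)$. Assume that $D(A)\subseteq D(B)$ and, for some $K>0$,
\begin{equation*}
|Bv|_{L_r}\leq K|Av|_{L_r},\qquad v\in D(A).
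\end{equation*}
Then
\begin{equation*}
|Bu|_{L_p}\leq CK|Au|_{L_p},\qquad u\in D(A),
\end{equation*}
where $C$ depends only on $p$ and $r$.
\end{theorem}

We turn to (\ref{cp}). Let $L_t:V\to V'$, $t\in[0,T]$, be maps such that $L_t0=0$ and $t\mapsto\langle L_tu,v\rangle$ is measurable for all $u,v\in V$. For a map $S:V\to V'$ with $S0=0$ put
\begin{equation*}
\|S\|=\sup_{v\neq0}\frac{|Sv|_{V'}}{|v|_V},\qquad\nabla_hS=\tau_hS\tau_{-h}-S.
\end{equation*}
The following assumptions express ellipticity, the maximum principle and regularity in $x$. They are required for all $t$, with constants $c_1,K>0$.

\smallskip
\textbf{E.} \emph{For all $u,v\in V$,}
\begin{align*}
|L_tu-L_tv|_{V'}&\leq K|u-v|_V,\\
-\langle L_tu-L_tv,u-v\rangle&\geq c_1|u-v|_V^2-K|u-v|_{L_2}^2.
\end{align*}

\textbf{M.} \emph{For all $u,v\in V$ and every nondecreasing Lipschitz function $\beta$ with $\beta(0)=0$,}
\begin{equation*}
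\langle L_tu-L_tv,\beta(u-v)\rangle\leq K\int(u-v)\,\beta(u-v)\,dx.
\end{equation*}

\textbf{R}$(n)$\textbf{.} \emph{For $k=1,\dots,n$,}
\begin{equation*}
\int\|\nabla_{h_1}\cdots\nabla_{h_k}L_t\|^2\,\mu(dh_1)\cdots\mu(dh_k)\leq K^2.
\end{equation*}

Assumption \textbf{M} is a form of the complete accretivity of \cite{BC}. It makes sense because $|\beta(w)|_V\leq\mathrm{Lip}(\beta)|w|_V$, by (\ref{dif}).

Under \textbf{E}, for $f\in H_2^{-1/2}(E)$ and $g\in L_2(\R^d)$, problem (\ref{cp}) has a unique solution $u\in W_2^{-1/2}(E)$, which we call the energy solution. This is the standard existence theorem for monotone coercive operators (\cite{Sh}, Proposition III.4.1), applied to $e^{-Kt}u$.

\begin{theorem}\label{t2}
Let $\mu\in\mathfrak{A}$, and let \textbf{E}, \textbf{M} and \textbf{R}$(n)$ hold for some $n\geq1$.

(i) Let $1<p\leq2$, $f\in L_2(E)\cap L_p(E)$ and $g\in V\cap B_{pp}^{1-1/p}$. Then the energy solution belongs to $W_p^0(E)$ and satisfies (\ref{est}) with $s=0$.

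(ii) Let the operators $L_t$ be linear, and let $1<p<\infty$ and $s\in\R$. Assume that
\begin{equation}\label{ran}
\Big|s+1-\frac1p\Big|<n\Big(\frac1p\wedge\frac1{p'}\Big),
\end{equation}
or that $s=0$ and $p\leq2$, or that $s=-1$ and $p\geq2$. Then the $L_t$ extend to uniformly bounded operators $H_p^{s+1}\to H_p^s$. For all $f\in H_p^s(E)$ and $g\in B_{pp}^{s+1-1/p}$, problem (\ref{cp}) has a unique solution $u\in W_p^s(E)$, and (\ref{est}) holds.

The constants depend only on $p,s,n,c_1,K,T$.
\end{theorem}

The last theorem assumes no regularity in $x$.

\begin{theorem}\label{t3}
Let $\mu\in\mathfrak{A}$ and $K\geq1$. Let $L$ be the generator of a symmetric Dirichlet form $\mathcal{E}$ on $L_2(\R^d)$ with domain $V$ such that
\begin{equation}\label{form}
K^{-1}|v|_V^2\leq\mathcal{E}(v,v)+|v|_{L_2}^2\leq K|v|_V^2,\qquad v\in V.
\end{equation}
Assume that
\begin{equation}\label{ran2}
1<p\leq2,\quad0<s\leq\frac12,\qquad\text{or}\qquad2<p<\infty,\quad0<s<\frac1p.
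\end{equation}
Then the domain of $(I-L)^s$ in $L_p(\R^d)$ is $H_p^{\mu;s}$, and with $C=C(p,s)$,
\begin{equation}\label{eqn}
C^{-1}K^{-s}|v|_{H_p^{\mu;s}}\leq|(I-L)^sv|_{L_p}\leq CK^s|v|_{H_p^{\mu;s}}.
\end{equation}
For any other pair $1<p<\infty$, $s>0$, no constant depending only on $p,s,K$ makes (\ref{eqn}) true, even if $d=1$.
\end{theorem}

\begin{remark}
1. In Theorem \ref{t1} there is no weak type estimate at $p=1$, and the conclusion can fail for $p>r$. Part (i) of Theorem \ref{t2} fails for every $p>2$. See Lemmas \ref{l5} and \ref{l6}. We do not claim that (\ref{ran}) is optimal. If \textbf{R}$(n)$ holds for all $n$, then (\ref{ran}) is no restriction.

2. By Theorem \ref{t3} and (\ref{bip}), the solution of $\partial_tu=Lu$, $u(0)=g$, satisfies $|u(t)|_{H_p^{\mu;s}}\leq CK^st^{-s}|g|_{L_p}$ for $0<t\leq1$ and $(p,s)$ as in (\ref{ran2}).
\end{remark}

\subsection{Examples}

In the first two examples, $\pi_t\in\mathfrak{A}$ is measurable in $t$ and satisfies (\ref{sym}). Then $\int|\Delta_yv|_{L_2}^2\pi_t(dy)$ is comparable to $|v|_V^2-|v|_{L_2}^2$. Integrating (\ref{sym}) against a Gaussian shows that $\int(|y|^2\wedge1)\pi_t(dy)$ is bounded in $t$.

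\smallskip
\emph{1. Nonlinear operators in divergence form.} Let
\begin{equation*}
\langle L_tu,v\rangle=-\frac12\iint a\big(t,x,y,\Delta_yu(x)\big)\,\Delta_yv(x)\,\pi_t(dy)\,dx.
\end{equation*}
Here $a(t,x,y,z)$ is measurable, vanishes at $z=0$, and is Lipschitz in $z$ with $c\leq\partial_za\leq c^{-1}$. Then \textbf{E} holds. So does \textbf{M}, because both $a(\cdot,\Delta_yu)-a(\cdot,\Delta_yv)$ and $\Delta_y\beta(u-v)$ are nonnegative multiples of $\Delta_y(u-v)$. The map $\nabla_hL_t$ is obtained by replacing $a$ with its increment in $x$. Hence \textbf{R}$(1)$ holds if
\begin{equation*}
|a(t,x+h,y,z)-a(t,x,y,z)|\leq\omega(h)|z|,\qquad\int\omega^2d\mu<\infty.
\end{equation*}
The modulus $\omega(h)=C(|h|\wedge1)$ is admissible for every $\mu$.

The choice $a=\phi'(z)$ gives (\ref{m2}), an equation whose H\"{o}lder theory for stable-like kernels was developed in \cite{CCV}. If $a=a(x,y)z$ and $\pi_t=\pi$, then Theorem \ref{t3} applies with a merely measurable $a(x,y)$.

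\smallskip
\emph{2. Operators in nondivergence form.} Let $L_t$ be given by (\ref{m1}), where $c\leq a\leq c^{-1}$ and the derivatives of $a$ in $x$ up to order $n+1$ are bounded, $n\geq1$. With shifts and differences acting on $x$,
\begin{equation*}
\langle L_tu,v\rangle=-\frac12\iint\Delta_yu\,\big[(\tau_ya)\Delta_yv+v\Delta_ya\big]\,dx\,\pi_t(dy).
\end{equation*}
The second term contributes at most $C|u|_V|v|_{L_2}$, which gives \textbf{E}. The same formula, applied to the increments of $a$, gives \textbf{R}$(n)$.

To check \textbf{M}, let $\Phi(z)=\int_0^z\beta$ and $D_y=\tau_y+\tau_{-y}-2I$. The function $\Phi$ is convex and $0\leq\Phi(z)\leq z\beta(z)$. Therefore
\begin{equation*}
\int a\beta(w)D_yw\,dx\leq\int aD_y\Phi(w)\,dx=\int\Phi(w)D_ya\,dx\leq C(|y|^2\wedge1)\int w\beta(w)\,dx,
\end{equation*}
and it remains to integrate in $y$.

\smallskip
\emph{3. Nonsymmetric L\'{e}vy operators.} Let $L_t$ be a L\'{e}vy generator whose symbol $\psi_t$ is measurable in $t$ and satisfies $c|\psi^\mu|\leq-\operatorname{Re}\psi_t\leq|\psi_t|\leq c^{-1}|\psi^\mu|$. Then \textbf{E} is clear and $\nabla_hL_t=0$. By Jensen's inequality, the semigroup generated by $L_t$ does not increase $\int\Phi(w)dx$. Differentiation gives \textbf{M} for $w\in\mathcal{S}$, and density gives it for $w\in V$. Thus Theorem \ref{t2} includes the solvability assertions of \cite[Theorem 1]{MP} and of the unweighted theorem of \cite{DR}. Our constant is allowed to depend on $T$ and on their damping parameter $\lambda$.

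\section{Extrapolation, equivalent norms}

In this section we abbreviate $|\cdot|_{L_q(X)}$ to $|\cdot|_q$.

\subsection{Auxiliary results}

Fix $1<p<r<\infty$. Let $\mathfrak{N}_r$ be the class of maps $A:L_r\to L_r$ such that $I-cA$ is nonexpansive for some $c>0$. By convexity, the same is then true for all smaller $c$.

The first lemma is a version of the Br\'{e}zis--Strauss decomposition (compare \cite{BS}, \cite{OSS} and \cite[Theorem 2.1]{BHV}). It is stated for a sum of two nonlinear operators, and it estimates each of them separately off the exceptional set.

\begin{lemma}\label{l1}
Let $A,B\in\mathfrak{N}_r$, $\delta>0$ and $M=\delta I+A+B$. Let $u\in L_r$, $F=Mu$ and $\rho>0$. There is $v\in L_r$ such that $|Mv|\leq\rho$ a.e. and, with $\Omega=\{u\neq v\}$,
\begin{equation}\label{dec}
\frac\rho2m(\Omega)+\int_{\Omega^c}\big(|Au-Av|+|Bu-Bv|\big)\,dm\leq\int\Big(|F|-\frac\rho2\Big)_+dm.
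\end{equation}
\end{lemma}

\begin{proof}
Choose $c>0$ so small that $3c\delta\leq1$ and the maps $P=I-3cA$ and $Q=I-3cB$ are nonexpansive. Then
\begin{equation*}
S=I-cM=\frac13\big[P+Q+(1-3c\delta)I\big]
\end{equation*}
has Lipschitz constant at most $1-c\delta$ for both norms $|\cdot|_1$ and $|\cdot|_r$.

The function $\Theta(z)=\sgn(z)(|z|-c\rho)_+$ is $1$-Lipschitz on $\R$. Moreover $\Theta(cF)\in L_1\cap L_r$, since $(|F|-\rho)_+\leq\rho^{1-r}|F|^r$. Hence
\begin{equation*}
w\mapsto\Theta\big(cF+Su-S(u-w)\big)
\end{equation*}
is a strict contraction of $L_1\cap L_r$ into itself. Let $w$ be its fixed point, and put
\begin{equation*}
v=u-w,\qquad G=cF+Su-Sv=w+cMv.
\end{equation*}
Since $w=\Theta(G)$, we have $c|Mv|=|G-\Theta(G)|\leq c\rho$. The set $\Omega=\{|G|>c\rho\}$ has finite measure, and on it $|G|=|w|+c\rho$. Integrating over $\Omega$,
\begin{equation*}
|w|_1+c\rho\,m(\Omega)\leq c\int_\Omega|F|\,dm+\frac13\int_\Omega\big(|Pu-Pv|+|Qu-Qv|\big)\,dm+\frac13|w|_1.
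\end{equation*}
On $\Omega^c$ we have $u=v$, so $Pu-Pv=-3c(Au-Av)$ there. As $|Pu-Pv|_1\leq|w|_1$, it follows that
\begin{equation*}
\int_\Omega|Pu-Pv|\,dm\leq|w|_1-3c\int_{\Omega^c}|Au-Av|\,dm.
\end{equation*}
The same holds for $Q$ and $B$. We substitute these two bounds and cancel $|w|_1$ to get
\begin{equation*}
\rho\,m(\Omega)+\int_{\Omega^c}\big(|Au-Av|+|Bu-Bv|\big)\,dm\leq\int_\Omega|F|\,dm.
\end{equation*}
Subtracting $\rho\,m(\Omega)/2$ from both sides gives (\ref{dec}).
\end{proof}

We do not know in advance that $Bu\in L_p$, so we work with truncations of the $L_p$-norm. For $g\in L_r$ and $\rho,a>0$, let
\begin{equation*}
N_\rho(g)=\int\Big(1\wedge\frac{|g|}\rho\Big)^rdm,\qquad\Psi_a(g)=\int_a^\infty\rho^{p-1}N_\rho(g)\,d\rho.
\end{equation*}
The functional $\Psi_a^{1/r}$ is subadditive by Minkowski's inequality, and $\Psi_a(g)\leq a^{p-r}|g|_r^r/(r-p)$. Thus $\Psi_a$ is finite and continuous on $L_r$. A change of variable and monotone convergence give
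\begin{align}
\Psi_a(zg)&=z^p\Psi_{a/z}(g)\leq z^p\Psi_a(g),\qquad0<z\leq1,\label{ps1}\\
\lim_{a\to0}\Psi_a(g)&=\Big(\frac1p+\frac1{r-p}\Big)|g|_p^p.\label{ps2}
\end{align}

\begin{lemma}\label{l2}
Let $A,B\in\mathfrak{N}_r$ and $\delta>0$. Assume that
\begin{equation}\label{hyp}
|Bv|_r\leq|\delta v+Av|_r,\qquad v\in L_r.
\end{equation}
Then $\Psi_a(Bu)\leq C(p,r)\Psi_a(\delta u+Au)$ for all $u\in L_r$ and $a>0$.
\end{lemma}

\begin{proof}
Let $z\in(0,1/2]$, to be chosen below. Put $f=\delta u+Au$ and $F=f+zBu$. For $\rho>0$, apply Lemma \ref{l1} to the pair $A$, $zB$. We obtain $v$ and $\Omega$ such that $h=\delta v+Av+zBv$ satisfies $|h|\leq\rho$, and
\begin{equation}\label{d1}
\frac12m(\Omega)+\frac1\rho\int_{\Omega^c}\big(|Au-Av|+z|Bu-Bv|\big)\,dm\leq D_\rho,
\end{equation}
where $D_\rho=\rho^{-1}\int(|F|-\rho/2)_+dm$.

For $\alpha,\gamma\geq0$ we have $(1\wedge(\alpha+\gamma))^r\leq2^r[(1\wedge\alpha)^r+\gamma]$. Hence, for any $g_1,g_2\in L_r$,
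\begin{equation}\label{d2}
N_\rho(g_1)\leq m(\Omega)+2^rN_\rho(g_2)+\frac{2^r}\rho\int_{\Omega^c}|g_1-g_2|\,dm.
\end{equation}
On $\Omega^c$ we have $|h-F|\leq|Au-Av|+z|Bu-Bv|$. So (\ref{d1}) and (\ref{d2}) give
\begin{equation}\label{d3}
N_\rho(h)\leq2^r\big[N_\rho(F)+D_\rho\big],\qquad N_\rho(Bu)\leq2^r\big[N_\rho(Bv)+z^{-1}D_\rho\big].
\end{equation}
By (\ref{hyp}), $|Bv|_r\leq|h|_r+z|Bv|_r$, and so $|Bv|_r\leq2|h|_r$. Since $|h|\leq\rho$,
\begin{equation*}
N_\rho(Bv)\leq\rho^{-r}|Bv|_r^r\leq2^r\rho^{-r}|h|_r^r=2^rN_\rho(h).
\end{equation*}
Together with (\ref{d3}), this yields
\begin{equation}\label{d4}
N_\rho(Bu)\leq C(r)\,z^{-1}\big[N_\rho(F)+D_\rho\big],\qquad\rho>0.
\end{equation}

Next,
\begin{equation*}
D_\rho=\frac1{2\rho}\int_\rho^\infty m\big(|F|>\sigma/2\big)\,d\sigma\leq\frac{2^{r}}{\rho}\int_\rho^\infty N_\sigma(F)\,d\sigma.
\end{equation*}
Since $p>1$, Fubini's theorem gives
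\begin{equation*}
\int_a^\infty\rho^{p-1}D_\rho\,d\rho\leq2^r\int_a^\infty N_\sigma(F)\int_0^\sigma\rho^{p-2}d\rho\,d\sigma=\frac{2^r}{p-1}\Psi_a(F).
\end{equation*}
We multiply (\ref{d4}) by $\rho^{p-1}$ and integrate over $(a,\infty)$. Using the subadditivity of $\Psi_a^{1/r}$ and (\ref{ps1}), we find
\begin{equation*}
\Psi_a(Bu)\leq C_0z^{-1}\Psi_a(f+zBu)\leq C_1z^{-1}\Psi_a(f)+C_1z^{p-1}\Psi_a(Bu).
\end{equation*}
Here $C_0$ and $C_1$ depend only on $p$ and $r$. Choose $z$ so that $C_1z^{p-1}\leq1/2$. The last term is finite, and can therefore be absorbed by the left side.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

Replacing $B$ by $B/K$, we may assume that $K=1$. For $\varepsilon=1/k$, $k=1,2,\dots$, let $G_\varepsilon=(I+\varepsilon A)^{-1}$, and let
\begin{equation*}
A_\varepsilon=\varepsilon^{-1}(I-G_\varepsilon)=AG_\varepsilon
\end{equation*}
be the Yosida approximation. Define $B_\varepsilon$ in the same way. Both maps belong to $\mathfrak{N}_r$ and have Lipschitz constant at most $2/\varepsilon$ in $L_r$.

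If $u\in D(A)$, then $u=G_\varepsilon(u+\varepsilon Au)$, and so $|A_\varepsilon u|_r\leq|Au|_r$. For a single-valued $m$-accretive operator in a space with uniformly convex dual, $A_\varepsilon u\to Au$ weakly for each $u\in D(A)$ (\cite{Ka}, Lemma 2.5). By the norm bound and the uniform convexity of $L_r$, the convergence is strong. The same statements hold for $B$.

Let $v\in L_r$. Since $G_\varepsilon v\in D(A)\subseteq D(B)$,
\begin{equation*}
|B_\varepsilon v|_r\leq|B_\varepsilon G_\varepsilon v|_r+\frac2\varepsilon|v-G_\varepsilon v|_r\leq|BG_\varepsilon v|_r+2|A_\varepsilon v|_r\leq3|A_\varepsilon v|_r.
\end{equation*}
Also $|G_\varepsilon v|_r\leq|v|_r$, because $G_\varepsilon0=0$. Hence
\begin{equation*}
|\varepsilon v+A_\varepsilon v|_r\geq(\varepsilon+\varepsilon^{-1})|v|_r-\varepsilon^{-1}|G_\varepsilon v|_r\geq\varepsilon|v|_r,
\end{equation*}
and so $|A_\varepsilon v|_r\leq2|\varepsilon v+A_\varepsilon v|_r$. Thus the pair $A_\varepsilon$, $B_\varepsilon/6$ satisfies (\ref{hyp}) with $\delta=\varepsilon$. By Lemma \ref{l2},
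\begin{equation*}
\Psi_a(B_\varepsilon u/6)\leq C(p,r)\Psi_a(\varepsilon u+A_\varepsilon u),\qquad u\in D(A).
\end{equation*}
Let $\varepsilon\to0$, using the continuity of $\Psi_a$ on $L_r$. Then let $a\to0$, using (\ref{ps2}). This gives $|Bu|_p\leq C|Au|_p$. \qed

\subsection{Equivalent norms in $H_p^s$}

The Heinz inequality \cite{He} concerns nonnegative self-adjoint operators $\Lambda_1,\Lambda_2$ such that
\begin{equation}\label{hz}
D(\Lambda_2^{s})\subseteq D(\Lambda_1^{s}),\qquad|\Lambda_1^{s}v|_2\leq|\Lambda_2^{s}v|_2,\quad v\in D(\Lambda_2^s),
\end{equation}
holds with $s=1/2$. It asserts that (\ref{hz}) then holds for all $0<s\leq1/2$. We extend it to $L_p$.

\begin{proposition}\label{p1}
Let $I-\Lambda_1$ and $I-\Lambda_2$ generate symmetric sub-Markovian semigroups on $L_2(X)$, and let (\ref{hz}) hold with $s=1/2$. Then for $(p,s)$ as in (\ref{ran2}),
\begin{equation*}
|\Lambda_1^s\Lambda_2^{-s}f|_p\leq C(p,s)|f|_p,\qquad f\in L_2\cap L_p.
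\end{equation*}
\end{proposition}

\begin{proof}
By Bochner's subordination formula, $e^{-t\Lambda_i^s}$ is an average of the operators $e^{-\sigma\Lambda_i}$, $\sigma>0$, with respect to a probability measure. Hence $\Lambda_i^s\in\mathfrak{M}_2(X)$. For $p\leq2$ the claim follows from the Heinz inequality and Theorem \ref{t1}, with $A=\Lambda_2^s$, $B=\Lambda_1^s$ and $r=2$.

Let $p>2$ and $s<1/p$. The operators $\Lambda_1^z\Lambda_2^{-z}$, $0\leq\operatorname{Re}z\leq1/2$, form an analytic family of contractions of $L_2$. For $z=iy$ and $1<q<\infty$, their norms in $L_q$ are at most $C_qe^{2\pi|y|}$, by (\ref{bip}). Define $q$ by $1/p=(1-2s)/q+s$. Then $p<q<\infty$, and Stein's interpolation theorem gives the claim at $z=s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Apply Proposition \ref{p1} to $\Lambda_1=I-L$ and $\Lambda_2=KJ$. The operators $\Lambda_i^{-s}=\Gamma(s)^{-1}\int_0^\infty t^{s-1}e^{-t\Lambda_i}dt$ are bounded on $L_p$. By density, $\Lambda_2^{-s}=\Lambda_1^{-s}U$ on $L_p$, where $U$ has norm at most $C(p,s)$. So $H_p^s$ is contained in the domain of $(I-L)^s$, and the upper bound in (\ref{eqn}) holds. The pair $\Lambda_1=J$, $\Lambda_2=K(I-L)$ gives the opposite inclusion and the lower bound. The last assertion of the theorem is Lemma \ref{l7} in the Appendix.
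\end{proof}

\section{Proof of Theorem \ref{t2}}

The function $e^{-Kt}u$ solves an equation of the form (\ref{cp}) with the operators $v\mapsto e^{-Kt}L_t(e^{Kt}v)-Kv$. These have Lipschitz constant at most $2K$ and satisfy \textbf{R}$(n)$. So we may assume throughout this section that
\begin{equation}\label{nor}
-\langle L_tu-L_tv,u-v\rangle\geq c_1|u-v|_V^2,\qquad\langle L_tu-L_tv,\beta(u-v)\rangle\leq0.
\end{equation}
Let $Rf$ denote the energy solution with $g=0$. Then $R0=0$. Testing the difference of two equations with the difference of their solutions, we get
\begin{equation}\label{en}
|Rf-R\tilde f|_{H_2^{1/2}(E)}\leq c_1^{-1}|f-\tilde f|_{H_2^{-1/2}(E)}.
\end{equation}

\subsection{Auxiliary results}

\subsubsection{Estimates for $p=2$}

We use the classical method of difference quotients, with the increments averaged over $\mu$.

\begin{lemma}\label{l3}
Let $s=0$, or let the $L_t$ be linear and $s=(n-1)/2$. Then
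\begin{equation*}
|L_tv|_{H_2^s}\leq C|v|_{H_2^{s+1}},\qquad|Rf|_{W_2^s(E)}\leq C|f|_{H_2^s(E)},
\end{equation*}
where $C=C(n,c_1,K)$.
\end{lemma}

\begin{proof}
For any map $S:V\to V'$ we have
\begin{equation}\label{lei}
\tau_hSv=S\tau_hv+(\nabla_hS)\tau_hv.
\end{equation}
Consequently, $u=Rf$ satisfies
\begin{equation}\label{lei2}
\tau_hu=R\big(\tau_hf+(\nabla_hL_t)\tau_hu\big).
\end{equation}
By \textbf{E} and (\ref{en}),
\begin{align*}
|\Delta_hL_tv|_{V'}^2&\leq C|\Delta_hv|_V^2+C\|\nabla_hL_t\|^2|v|_V^2,\\
|\Delta_hu|_{H_2^{1/2}(E)}^2&\leq C|\Delta_hf|_{H_2^{-1/2}(E)}^2+C\int_0^T\|\nabla_hL_t\|^2|u(t)|_V^2\,dt.
\end{align*}
Integrate with respect to $\mu(dh)$, and use (\ref{dif}), \textbf{R}$(1)$ and (\ref{en}). This gives $|L_tv|_{L_2}\leq C|v|_{H_2^1}$ and $|u|_{H_2^1(E)}\leq C|f|_{L_2(E)}$. The derivative $\partial_tu$ is estimated from the equation. This settles the case $s=0$.

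Now let $s_k=(k-1)/2$. For a linear $S:V\to V'$ put
\begin{equation*}
[S]_k^2=\|S\|^2+\sum_{i=1}^k\int\|\nabla_{h_1}\cdots\nabla_{h_i}S\|^2\,\mu(dh_1)\cdots\mu(dh_i),
\end{equation*}
so that $\int[\nabla_hS]_{k-1}^2\mu(dh)\leq[S]_k^2$. We claim that, for linear $L_t$ and $0\leq k\leq n$,
\begin{equation*}
|Sv|_{H_2^{s_k}}\leq C_k[S]_k|v|_{H_2^{s_k+1}},\qquad|Rf|_{H_2^{s_k+1}(E)}\leq C|f|_{H_2^{s_k}(E)}.
\end{equation*}
Both bounds are known for $k=0$. By linearity, (\ref{lei}) and (\ref{lei2}) become
\begin{equation*}
\Delta_hSv=S\Delta_hv+(\nabla_hS)\tau_hv,\qquad\Delta_hu=R\big(\Delta_hf+(\nabla_hL_t)\tau_hu\big).
\end{equation*}
If the bounds hold for $k-1$, then
\begin{align*}
|\Delta_hSv|_{H_2^{s_{k-1}}}^2&\leq C[S]_{k-1}^2|\Delta_hv|_{H_2^{s_{k-1}+1}}^2+C[\nabla_hS]_{k-1}^2|v|_{H_2^{s_{k-1}+1}}^2,\\
|\Delta_hu|_{H_2^{s_{k-1}+1}(E)}^2&\leq C|\Delta_hf|_{H_2^{s_{k-1}}(E)}^2+C\int_0^T[\nabla_hL_t]_{k-1}^2|u(t)|_{H_2^{s_{k-1}+1}}^2dt.
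\end{align*}
Integration in $h$ and (\ref{dif}) give the bounds for $k$. Take $k=n$ and $S=L_t$, and use the equation for $\partial_tu$.
\end{proof}

\subsubsection{Contraction properties}

Define
\begin{align*}
\mathcal{A}u&=\partial_tu-L_tu,&D(\mathcal{A})&=\{u\in W_2^0(E):u(0)=0\},\\
\mathcal{B}_tv&=-L_tv,&D(\mathcal{B}_t)&=\{v\in V:L_tv\in L_2(\R^d)\}.
\end{align*}

\begin{lemma}\label{l4}
We have $\mathcal{A}\in\mathfrak{M}_2(E)$ and $\mathcal{B}_t\in\mathfrak{M}_2(\R^d)$. The maps $(I+\varepsilon\mathcal{A})^{-1}$ and $(I+\varepsilon\mathcal{B}_t)^{-1}$ do not increase $L_\infty$-distances either.
\end{lemma}

\begin{proof}
Lemma \ref{l3}, applied to $L_t-\varepsilon^{-1}I$, shows that $I+\varepsilon\mathcal{A}$ is a bijection of $D(\mathcal{A})$ onto $L_2(E)$. Let $u+\varepsilon\mathcal{A}u=f$, $\tilde u+\varepsilon\mathcal{A}\tilde u=\tilde f$ and $w=u-\tilde u$. Let $\beta$ be as in \textbf{M}, and $\Phi(z)=\int_0^z\beta$. Since $\partial_tw\in L_2(E)$ and $w(0)=0$,
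\begin{equation*}
\int_E\beta(w)\,\partial_tw=\int\Phi(w(T,x))\,dx\geq0.
\end{equation*}
Together with (\ref{nor}), this gives
\begin{equation*}
\int_Ew\,\beta(w)\leq\int_E(f-\tilde f)\,\beta(w).
\end{equation*}
We deduce that $|w|_{L_q(E)}\leq|f-\tilde f|_{L_q(E)}$ for $q=1,2,\infty$. For $q=2$, take $\beta(z)=z$. For $q=1$, take $\beta(z)=\sgn(z)(k|z|\wedge1)$ and let $k\to\infty$. For $q=\infty$, take $\beta(z)=\sgn(z)(|z|-k)_+$ with $k=|f-\tilde f|_{L_\infty}$, which yields $\int_E(|w|-k)_+^2\leq0$.

The map $I-\varepsilon L_t:V\to V'$ is Lipschitz and strongly monotone, hence bijective. So $I+\varepsilon\mathcal{B}_t$ is a bijection of $D(\mathcal{B}_t)$ onto $L_2(\R^d)$. The three estimates follow as before, without the time derivative.
\end{proof}

\subsection{Estimate of $Rf$ for $1<p\leq2$}\label{s42}

We show that
\begin{equation}\label{low}
|Rf|_{H_p^1(E)}\leq C|f|_{L_p(E)},\qquad|L_tv|_{L_p}\leq C|v|_{H_p^1},
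\end{equation}
for $f\in L_2(E)\cap L_p(E)$ and $v\in H_2^1\cap H_p^1$. For $p=2$ this is Lemma \ref{l3}, so let $p<2$.

The operator $(I+\varepsilon J)^{-1}$ is a convolution in $x$ with a positive measure of mass less than one. Hence $J$ belongs to $\mathfrak{M}_2(\R^d)$, with domain $H_2^1$. It also belongs to $\mathfrak{M}_2(E)$, with domain $H_2^1(E)$.

By Lemmas \ref{l3} and \ref{l4}, Theorem \ref{t1} applies on $X=E$ with $A=\mathcal{A}$, $B=J$ and $r=2$. It gives $|JRf|_{L_p(E)}\leq C|f|_{L_p(E)}$, which is the first bound. It also applies on $X=\R^d$ with $A=J$ and $B=\mathcal{B}_t$, and this gives the second bound. By the equation, $|Rf|_{W_p^0(E)}\leq C|f|_{L_p(E)}$.

\subsection{The initial value, proof of part (i)}

Let $u$ be the energy solution with data $f,g$. We extend the problem to $-1\leq t<0$ by setting
\begin{equation*}
L_t=-J,\qquad u(t)=(1+t)e^{-|t|J}g,\qquad f=\partial_tu+Ju.
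\end{equation*}
The extended family satisfies the same assumptions, with $c_1\wedge1$ and $K\vee1$ in place of $c_1$ and $K$. By (\ref{tr}), used with the exponents $2$ and $p$, the new part of $f$ lies in $L_2\cap L_p$, and its $L_p$-norm is at most $C|g|_{B_{pp}^{1-1/p}}$.

The two parts of $u$ agree at $t=0$. So the extended $u$ is the energy solution on $[-1,T]$ with zero initial value. Part (i) follows from Section \ref{s42}, applied on that interval.

\subsection{Linear equations, proof of part (ii)}

Let $L_t^\sharp=L_{T-t}^{\ast}$. This family satisfies \textbf{E}, \textbf{R}$(n)$ and the first inequality in (\ref{nor}), so Lemma \ref{l3} holds for it. Up to time reversal, the resolvents in Lemma \ref{l4} formed with $L^\sharp$ are the adjoints of those formed with $L$. By duality, Lemma \ref{l4} holds for $L^\sharp$ as well, and therefore so does (\ref{low}). Everything below thus applies to both families.

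\smallskip
\emph{A priori estimates.} Call a point $(1/p,s)$ admissible for $L$ if
\begin{equation}\label{adm}
|L_tv|_{H_p^s}\leq C|v|_{H_p^{s+1}},\qquad|Rf|_{H_p^{s+1}(E)}\leq C|f|_{H_p^s(E)}
\end{equation}
for all $t$, all $v\in\mathcal{S}$ and all $\mathcal{S}$-valued step functions $f$, with $C$ depending only on the parameters listed in the theorem. The continuous extensions of $L_t$ and $R$ at different admissible points are consistent, because $\mathcal{S}$ is dense in intersections. By (\ref{ci}), the admissible points form a convex set.

The adjoint of $R$ is, up to time reversal, the solution operator for $L^\sharp$. So if $(1/p,s)$ is admissible for one of the two families, then $(1/p',-1-s)$ is admissible for the other. By Lemma \ref{l3} and (\ref{low}), the following points are therefore admissible for both:
\begin{equation*}
\Big(\frac12,\frac{-1\pm n}2\Big),\qquad\Big(\frac1q,0\Big),\qquad\Big(\frac1{q'},-1\Big),\qquad1<q\leq2.
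\end{equation*}
Their convex hull contains the open parallelogram with vertices $(1/2,(-1\pm n)/2)$, $(1,0)$ and $(0,-1)$. That parallelogram is the set (\ref{ran}). Hence (\ref{adm}) holds for all the pairs $(p,s)$ in part (ii).

\smallskip
\emph{Existence.} Let $g=0$, and approximate $f$ in $H_p^s(E)$ by $\mathcal{S}$-valued step functions $f_k$. By (\ref{adm}) and the equation, $Rf_k$ converges in $W_p^s(E)$. The limit solves (\ref{cp}) and satisfies (\ref{est}).

For general $g$, put $u_0=e^{-tJ}g$. Add to $u_0$ the solution with zero initial value and right side $f-\partial_tu_0+L_tu_0$. The sum solves (\ref{cp}), and (\ref{est}) follows from (\ref{tr}) and (\ref{adm}).

\smallskip
\emph{Uniqueness.} Let $u\in W_p^s(E)$ solve (\ref{cp}) with zero data, and let $\varphi$ be an $\mathcal{S}$-valued step function. The pair $(p',-1-s)$ is also one of those in part (ii). Existence for $L^\sharp$ gives $v\in W_{p'}^{-1-s}(E)$ with $-\partial_tv-L_t^{\ast}v=\varphi$ and $v(T)=0$. Then
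\begin{equation*}
\int_0^T\langle u,\varphi\rangle\,dt=\int_0^T\langle u,-\partial_tv-L_t^{\ast}v\rangle\,dt=\int_0^T\langle\partial_tu-L_tu,v\rangle\,dt=0.
\end{equation*}
The integration by parts in $t$ is justified by replacing $u$ with $e^{-\varepsilon J}u$ and letting $\varepsilon\to0$. Hence $u=0$. \qed

\section{Appendix}

The first example shows that Theorem \ref{t1} cannot be obtained by interpolation from a weak type $(1,1)$ bound for $BA^{-1}$.

\begin{lemma}\label{l5}
For each $C>0$ there are linear $A,B\in\mathfrak{M}_2(X)$ with $|Bv|_{L_2}\leq|Av|_{L_2}$ on $D(A)$, and $u\in D(A)$, such that $|Au|_{L_1}=1$ and $m(|Bu|>1/2)>C$.
\end{lemma}

\begin{proof}
Let $X=(0,T)\times\{-1,1\}^N$, where the cube carries the uniform probability measure. Let $\mathbf{E}_i$ be the average over $x_i$, let $\mathbf{E}$ be the average over the cube, and put $\Lambda=\sum_i(I-\mathbf{E}_i)$. Take $A=\partial_t+\Lambda$ with zero initial condition, and $B=I-\mathbf{E}$. Both belong to $\mathfrak{M}_2(X)$.

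The kernel of $\Lambda$ consists of the constants, and its other eigenvalues are at least $1$. Also $\int\partial_tv\,\Lambda v\,dm\geq0$ for $v\in D(A)$. Hence $|Bv|_{L_2}\leq|\Lambda v|_{L_2}\leq|Av|_{L_2}$.

Let $u$ solve $Au=1_{(0,1)}(t)\prod_i(1+x_i)$. Then $|Au|_{L_1}=1$, and for $1<t<T$,
\begin{equation*}
u(t,x)=\int_0^1\prod_{i=1}^N(1+e^{\sigma-t}x_i)\,d\sigma,\qquad Bu=u-1.
\end{equation*}
The product is the density of a law under which the $x_i$ are independent, with means at least $e^{-T}$. Let $S=\{x:N^{-1}\sum_ix_i\leq e^{-T}/2\}$. By Chebyshev's inequality, both $\mathbf{E}1_{S^c}$ and $\mathbf{E}[1_Su(t)]$ are at most $4e^{2T}/N$. So $u(t)<1/2$ outside a set of probability at most $12e^{2T}/N$, and
\begin{equation*}
m(|Bu|>1/2)\geq(T-1)(1-12e^{2T}/N).
\end{equation*}
Take $T$ large, and then $N$ large.
\end{proof}

\begin{lemma}\label{l6}
For each $p>2$, the conclusion of Theorem \ref{t1} with $r=2$ and the conclusion of Theorem \ref{t2}(i) both fail for some linear operators.
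\end{lemma}

\begin{proof}
Let $d=1$ and $\mu(dy)=y^{-2}dy$. Then $H_q^1$ is the usual first order Sobolev space, which embeds in the bounded continuous functions. Also $V\subseteq L_q$ for all $2\leq q<\infty$.

Choose $1/p<\gamma<1/2$, and let $b(x)=|x|^{-\gamma}1_{\{|x|\leq1\}}$. Then $b\in L_2\setminus L_p$. Let $\varphi\in C_0^\infty(\R)$ with $\varphi(0)=1$. We have $|bv|_{L_2}\leq C|Jv|_{L_2}$ for all $v\in H_2^1$, while $J\varphi\in L_p$ and $b\varphi\notin L_p$. This proves the first claim.

Let $L=L^\mu-b$, and choose $q>1$ with $1/q-\gamma>1/2$. By H\"{o}lder's inequality, multiplication by a function $\eta$ has norm at most $C|\eta|_{L_q}$ from $V$ to $V'$. Since $0\leq b\in L_q$, assumptions \textbf{E} and \textbf{M} hold. Since
\begin{equation*}
\|\nabla_hL\|\leq C|\Delta_hb|_{L_q}\leq C(|h|\wedge1)^{1/q-\gamma},
\end{equation*}
so does \textbf{R}$(1)$.

Suppose that for $g=0$ and every $f\in L_2(E)\cap L_p(E)$ the energy solution $u$ lies in $W_p^0(E)$. By the equation, $bu\in L_p(E)$. This forces $u(t,0)=0$ for a.e. $t$. By Lemma \ref{l3} and density, the same is then true for every $f\in L_2(E)$. But $f=(\partial_t-L)(t\varphi)$ belongs to $L_2(E)$ and has the solution $u=t\varphi$, a contradiction.
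\end{proof}

\begin{lemma}\label{l7}
Let $1<p<\infty$ and $s>0$. Suppose that for $d=1$, (\ref{form}) always implies
\begin{equation}\label{up}
|(I-L)^sv|_{L_p}\leq C(p,s,K)|J^sv|_{L_p},\qquad v\in H_p^s.
\end{equation}
Then (\ref{ran2}) holds.
\end{lemma}

\begin{proof}
By (\ref{bip}) and Stein's interpolation theorem, (\ref{up}) for one $s$ implies (\ref{up}) for all smaller positive $s$. It is therefore enough to exclude two cases: $1/2<s<1$, and $s=1/p$ with $p>2$.

In both examples below, $M\geq2$ is a parameter, $K$ does not depend on $M$, and the operators $\Lambda=J$ and $\Lambda=I-L$ have norm at most $9M$ in $L_p$. Generators of contraction semigroups satisfy the moment inequality
\begin{equation*}
|\Lambda^\theta v|_{L_p}\leq C|v|_{L_p}^{1-\theta}|\Lambda v|_{L_p}^\theta,\qquad0<\theta<1.
\end{equation*}
Applied to $\Lambda^sv$ with $\theta=1-s$, it gives $|\Lambda v|_{L_p}\leq CM^{1-s}|\Lambda^sv|_{L_p}$. So (\ref{up}) implies
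\begin{equation}\label{nec}
|(L-L^\mu)v|_{L_p}\leq CM^{1-s}|J^sv|_{L_p},
\end{equation}
with $C$ independent of $M$. Fix $\varphi\in C_0^\infty(\R)$ equal to $1$ on $[-1,1]$.

\smallskip
\emph{Case 1: $1/2<s<1$.} Let $\mu=M(\delta_1+\delta_{-1})$. Let $a=1$ on the intervals $[2k,2k+1)$, $k\in\mathbf{Z}$, and $a=2$ elsewhere. The form $\mathcal{E}(v,v)=M\int a|\Delta_1v|^2dx$ satisfies (\ref{form}) with $K=2$. Its generator is
\begin{equation*}
Lv(x)=M[a(x)-a(x-1)]\Delta_1v(x)+a(x-1)L^\mu v(x),
\end{equation*}
and $|a(x)-a(x-1)|=1$.

Take $v(x)=\varphi(x/\sqrt M)$. Then $|L^\mu v|_{L_p}\leq C|v|_{L_p}$, and hence $|J^sv|_{L_p}\leq C|v|_{L_p}$. On the other hand, $M|\Delta_1v|_{L_p}\geq c\sqrt M|v|_{L_p}$ for large $M$. So (\ref{nec}) gives $\sqrt M\leq CM^{1-s}$, which is false for large $M$.

\smallskip
\emph{Case 2: $s=1/p$, $p>2$.} Let $M=2^N$, and let $\mu$ be $M$ times a Cauchy distribution, scaled so that
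\begin{equation*}
j(\xi)=1+M(1-e^{-|\xi|/M})\asymp1+(|\xi|\wedge M).
\end{equation*}
Let $S=[0,(NM)^{-1}]$ and $L=L^\mu-M1_S$. Split $v\in V$ as $v_1+v_2$, where $\hat v_1=1_{\{|\xi|\leq M\}}\hat v$. Then
\begin{equation*}
|v_1|_{L_\infty}^2\leq|v|_V^2\int_{|\xi|\leq M}\frac{d\xi}{j(\xi)}\leq CN|v|_V^2,\qquad M|v_2|_{L_2}^2\leq C|v|_V^2.
\end{equation*}
Hence $M\int_Sv^2dx\leq C|v|_V^2$, and (\ref{form}) holds with an absolute constant $K$. Now (\ref{nec}) reads
\begin{equation}\label{nec2}
M\int_S|v|^pdx\leq C|J^{s}v|_{L_p}^p.
\end{equation}

Take $v(x)=\sum_{k=1}^N\varphi(2^kx)$. Then $v=N$ on $S$, so the left side of (\ref{nec2}) equals $N^{p-1}$. Also $|v|_{L_p}\leq C$.

We estimate the right side. By concavity of $j$ on $[0,\infty)$, the ratio $j(\xi)/(1+|\xi|)$ decreases from $1$ as $|\xi|$ grows. So $j^s/(1+|\xi|^s)$ is bounded and of bounded variation, uniformly in $M$. Such functions are uniformly bounded Fourier multipliers of $L_p(\R)$, by the Marcinkiewicz theorem. Let $|D|^s$ be the operator with symbol $|\xi|^s$. Then $|J^sv|_{L_p}\leq C(|v|_{L_p}+||D|^sv|_{L_p})$. Since $||D|^s\varphi(x)|\leq C(1+|x|)^{-1-s}$,
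\begin{equation*}
\big||D|^sv(x)\big|\leq C\sum_{k=1}^N\frac{2^{ks}}{(1+2^k|x|)^{1+s}}\leq C\min\big\{M^s,|x|^{-s},|x|^{-1-s}\big\}.
\end{equation*}
As $sp=1$, the integral of the $p$-th power is at most $CN$. Thus (\ref{nec2}) gives $N^{p-1}\leq CN$, which is false for large $N$.
\end{proof}

\end{document}
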